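# Permutation symmetry in spinor quantum gases: optimal selection rules, a sharp speed limit, and identification of multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The states of $N$ identical particles with separable spin and spatial degrees of freedom form multiplets labeled by Young diagrams. The known selection and correlation rules state when transition amplitudes and local correlations vanish.

Here these rules are made quantitative and sharp. (a) The largest transition amplitude of a $k$-body interaction, which may involve an auxiliary quantum system, is found exactly for any $N$, $k$, and spin. For large $N$, the shortest time for changing the shape of the diagram is an angle between the two shapes divided by $\sqrt k$ times the interaction strength, whatever separable interactions are present. (b) The power with which a forbidden local correlation vanishes is given by a shell-filling rule. (c) Local correlations of order at most $21N^{1/3}$ identify every multiplet, and the order required for almost all diagrams is $N^{1/4+o(1)}$.

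The results give time-optimal protocols for preparing multiplets and bound the correlation order needed to detect them.

---

A selection rule tells which transitions are absent. It says neither how strong the remaining ones can be nor how long a sequence of them must take. For permutation symmetry, whose integrals of motion are the characters of the symmetric group $\mathcal S_N$ [1], the rules were derived by Yurovsky [2]. He showed that a $k$-body interaction moves at most $k$ boxes of the Young diagram, and that local correlations of $k$ particles vanish when $k$ exceeds the first row of the spatial diagram. He also expressed multiplet-averaged correlations through the characters.

Sum rules for the allowed amplitudes were later obtained for spin-1/2 gases [3]. Broken symmetries give general lower bounds on control times [4], which need not be tight. Light cones for macroscopic transport are known in real space [5]. To my knowledge, neither the optimal amplitudes nor the optimal velocity has been found in the space of Young diagrams.

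The detection of a multiplet raises the question of how many characters are needed. Katriel related it to the Tarry–Escott problem [6], and it reappeared in gauge theory [7–9]. Let $k_*(N)$ be the smallest $k$ such that the normalized characters of cycles of length up to $k$ distinguish all diagrams with $N$ boxes. Newton's identities give $k_*=O(N^{1/2})$, the best general bound known to me. Ben Geloun and Ramgoolam [8] conjectured $k_*=O(N^{1/4})$ and assumed an exponent below $1/2$ in their detection algorithm. That assumption is proved below. All proofs are given in the Supplemental material.

***Wavefunctions.*** Consider $N$ bosons or fermions with $M=2s+1\ge2$ spin states. The $\lambda$-multiplet consists of the states whose spin functions belong to the irreducible representation (irrep) $\lambda=[\lambda_1,\dots,\lambda_M]$ of $\mathcal S_N$, of dimension $f_\lambda$. The spatial functions then belong to the irrep $\tilde\lambda$, which is $\lambda$ for bosons and its transpose for fermions. The populations of the multiplets in a normalized state $\Psi$ are denoted by $p_\lambda$.

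If $k<N$ particles are singled out, the spins of the other $N-k$ have a diagram $\mu$ of their own. In any state, the joint probability of $\lambda$ and $\mu$ is $p_\lambda K_k(\lambda,\mu)$, where

$$K_k(\lambda,\mu)=\frac{f_\mu f_{\lambda/\mu}}{f_\lambda}.\tag{1}$$

Here $f_{\lambda/\mu}$ is the number of standard tableaux of the skew shape $\lambda/\mu$ [10], and is zero unless $\mu\subset\lambda$. The distribution of $\mu$ is $q_\mu=\sum_\lambda p_\lambda K_k(\lambda,\mu)$.

***Selection rules.*** Let the interaction $\hat w$ act on the spins and coordinates of $k$ particles. It may also act on an auxiliary quantum system, such as a cavity field or a bath. For states $\Psi$ and $\Psi'$ with prescribed populations $p$ and $p'$,

$$\max_{\|\hat w\|\le1,\ \Psi,\ \Psi'}|\langle\Psi'|\hat w|\Psi\rangle|=F_k\equiv\sum_\mu\sqrt{q_\mu q'_\mu}\tag{2}$$

(Sec. I). The maximum includes the choice of the auxiliary system. For an isolated gas, $F_k$ is an upper bound.

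For two single multiplets,

$$F_k(\lambda,\lambda')=\sum_\mu f_\mu\sqrt{\frac{f_{\lambda/\mu}f_{\lambda'/\mu}}{f_\lambda f_{\lambda'}}}.$$

This vanishes exactly when $\sum_m|\lambda_m-\lambda'_m|>2k$. The rule of Ref. [2] is thus the zero set of Eq. (2).

For $k\gg M$, transitions near the boundary of that rule are strongly suppressed. With the Euclidean norm on row lengths (Sec. II),

$$F_k(\lambda,\lambda')\le2\exp\left\{-\frac1{16k}\left[\left(1-\frac kN\right)\|\lambda-\lambda'\|-2\sqrt{Mk}\right]^2\right\}\tag{3}$$

whenever the square bracket is positive. At fixed spin and $k\le N/2$, a $k$-body interaction therefore moves only $O(\sqrt k)$ boxes with an appreciable amplitude.

The same square root governs the dynamics. Let the Hamiltonian be $\hat H_0(t)+\hat W(t)$. Here $\hat H_0$ is any Hamiltonian conserving $\lambda$, for example a separable one of unlimited strength, and

$$\hat W(t)=N\binom Nk^{-1}\sum_J\hat w_J(t),\qquad\|\hat w(t)\|\le\Omega.\tag{4}$$

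The sum runs over all groups $J$ of $k$ particles, and $\hbar=1$. A *shape* $x$ is a non-increasing probability vector with $M$ components, such as $\lambda/N$. Define the angle between two shapes by

$$\theta(x,y)=\arccos\sum_m\sqrt{x_my_m}.$$

Suppose that the initial state contains only diagrams with $\theta(x,\lambda/N)\le\delta$. Then for every $\varepsilon>0$, at any time $t$,

$$\Pr\left[\theta(x,\lambda/N)\ge\delta+\sqrt k\,\Omega t+\varepsilon\right]\le Ce^{-cN},\tag{5}$$

where $C,c>0$ depend only on $M$, $k$, and $\varepsilon$ (Sec. III).

The velocity $\sqrt k\,\Omega$ is reached between any two shapes, by bosons and by fermions, with no auxiliary system (Sec. IV). Hence, for $N\to\infty$, the shortest time in which a state concentrated at the shape $x$ can become concentrated at the shape $y$ is exactly

$$T=\frac{\theta(x,y)}{\sqrt k\,\Omega}.\tag{6}$$

Counting relocated boxes would suggest a velocity proportional to $k$. Equation (6) also shows that no separable interaction or auxiliary system can shorten this time.

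***Correlation rules.*** Let $\bar\rho_k(\{\mathbf R\})$ be the expectation value of $\prod_{i=2}^k\delta(\mathbf r_1-\mathbf r_i-\mathbf R_{i-1})$ in $D$ dimensions. Let $\nu$ be the diagram formed by the first $k$ boxes of $\tilde\lambda$, read row by row. List the degrees of all monomials in $D$ variables in non-decreasing order, $\gamma_1=0$, $\gamma_2=\dots=\gamma_{D+1}=1$, and so on. These are the levels of an isotropic oscillator.

For every state of the $\lambda$-multiplet with square-integrable derivatives up to an order exceeding $d_k+D(k-1)/2$,

$$\bar\rho_k(\{\xi\mathbf R\})=O(\xi^{2d_k})\quad(\xi\to0),\qquad d_k=\sum_m\nu_m\gamma_m.\tag{7}$$

Every multiplet contains states for which this power is exact at generic $\{\mathbf R\}$ (Sec. V). The rule of Ref. [2] corresponds to $d_k>0$ for $k>\tilde\lambda_1$. The counting extends the one behind few-body threshold laws [11] to a cluster inside an arbitrary $N$-body multiplet.

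Equation (7) holds for momentum correlations as well. Smoothness is then replaced by finiteness of the corresponding spatial moments, so wavefunction cusps are allowed.

***Correlations and characters.*** For singly occupied orbitals, the averaged local correlations of Ref. [2] are proportional to the factors

$$\tilde\rho_k^{[\lambda]}=\sum_{\mathcal P\in\mathcal S_k}\tilde\chi_{\tilde\lambda}(\mathcal P)=k!\,\frac{f_{\tilde\lambda/[k]}}{f_\lambda},\tag{8}$$

where $\tilde\chi$ is the normalized character. Let $k(\lambda)$ be the smallest $k$ for which $\tilde\rho_2,\dots,\tilde\rho_k$ distinguish $\lambda$ from all other diagrams with $N$ boxes. Then $k_*(N)=\max_\lambda k(\lambda)$. No other observables can do better: if these factors coincide for two multiplets, their uniform mixtures have identical $k$-body density matrices (Sec. VI).

Among diagrams with at most $M$ rows, the order $M$ suffices by Newton's identities (see also [6]). The following bounds hold for any number of internal states (Sec. VII). For all $N\ge2$,

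$$k_*(N)\le21N^{1/3}.\tag{9}$$

If no row or column of $\lambda$ is longer than $\ell$, then

$$k(\lambda)\le4\lceil\sqrt{2\ell}\,\rceil.\tag{10}$$

This proves the rate $O(N^{1/4})$ conjectured in Ref. [8] for all diagrams with $\ell=O(\sqrt N)$. Finally, for a fraction of all diagrams with $N$ boxes that tends to one,

$$\frac{2N^{1/4}}{\sqrt{\ln N}}<k(\lambda)\le6N^{1/4}\sqrt{\ln N}.\tag{11}$$

The lower bound is a rigorous form of the counting argument of Ref. [8]. The upper bounds use the method of peaked polynomials [12]. The new step in Eq. (9) combines that method with the scarcity of long rows and columns.

***Possible realization.*** The time (6) is attained in a deep optical lattice with one atom per site. For $k=1$, it suffices to rotate each spin by a static site-dependent field, with a pattern of period $M$. A polarized gas reaches the shape with $M$ equal rows in the time $\Omega^{-1}\arccos M^{-1/2}$. For spin 1/2, a staggered transverse field does this in the time $\pi/(4\Omega)$.

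In such a lattice, the local momentum correlations are proportional to the factors (8) in each individual state of a multiplet, with no averaging (Sec. VI). Equations (9)–(11) then bound the correlation order needed to identify the multiplet. They do not address the required measurement precision.

***Conclusions.*** The branching probabilities (1) determine the largest amplitudes between multiplets and the largest velocity at which a Young diagram can be deformed. Both show that the effective reach of a $k$-body interaction grows as $\sqrt k$. The diagram also fixes the powers with which forbidden correlations vanish. The order of correlations identifying a diagram grows with the exponent $1/4$ for almost all diagrams, and with an exponent of at most $1/3$ in the worst case. The worst-case conjecture $k_*=O(N^{1/4})$ remains open.

---

# Supplemental material

Below, $e_m$ denotes one box in row $m$, and $\mathbb E$ is an average over diagrams.

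## I. The maximal amplitudes

Let $\hat\Pi_\lambda$ project all $N$ spins onto the symmetry type $\lambda$, and let $\hat\Pi'_\mu$ project the first $N-k$ spins onto the type $\mu$. These projectors commute.

The state $\hat\Pi_\lambda\Psi$ is symmetric or antisymmetric, so its reduced spin density matrix commutes with all permutations. By Schur's lemma, this matrix is maximally mixed within the irrep of $\mathcal S_N$. On restriction to $\mathcal S_{N-k}$, the irrep $\lambda$ contains $\mu$ exactly $f_{\lambda/\mu}$ times. Therefore

$$\|\hat\Pi'_\mu\hat\Pi_\lambda\Psi\|^2=p_\lambda K_k(\lambda,\mu).\tag{S-1}$$

Let $\hat w$ act on the last $k$ particles and the auxiliary system. It commutes with $\hat\Pi'_\mu$, and so

$$|\langle\Psi'|\hat w|\Psi\rangle|\le\sum_\mu|\langle\hat\Pi'_\mu\Psi'|\hat w|\hat\Pi'_\mu\Psi\rangle|\le\|\hat w\|\sum_\mu\sqrt{q_\mu q'_\mu}.$$

To reach this bound, keep $N$ spatial orbitals and let $\tau_\lambda$ be the uniform mixture over the $\lambda$-multiplet. For any particle number, the multiplets are inequivalent irreps of $U(N)\times U(M)$ [13]. The partial trace of $\tau_\lambda$ over $k$ particles commutes with this group, and is thus a combination of the $\tau_\mu$ (compare [14]). Equation (S-1) fixes the weights:

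$$\mathrm{Tr}_k\,\tau_\lambda=\sum_\mu K_k(\lambda,\mu)\tau_\mu.\tag{S-2}$$

Let $\Psi$ and $\Psi'$ purify $\sum p_\lambda\tau_\lambda$ and $\sum p'_\lambda\tau_\lambda$ with the help of the auxiliary system. Their reductions to $N-k$ particles are $\sum q_\mu\tau_\mu$ and $\sum q'_\mu\tau_\mu$, whose root fidelity is $F_k$. Uhlmann's theorem [15] states that the root fidelity is the largest overlap of two purifications over unitaries on the purifying system. Hence a unitary $\hat w$ on the last $k$ particles and the auxiliary system gives $\langle\Psi'|\hat w|\Psi\rangle=F_k$.

Averaging $\hat w$ over permutations of the $k$ particles keeps the matrix element and does not increase the norm. To make it Hermitian, add an auxiliary two-level system and use $\hat w\otimes|1\rangle\langle0|+\mathrm{H.c.}$ between $\Psi\otimes|0\rangle$ and $\Psi'\otimes|1\rangle$. This proves Eq. (2).

## II. Gaussian decay of the amplitudes

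By Eq. (1), $K_k$ is obtained from $k$ successive one-box removals with the probabilities $K_1$. For a diagram $\kappa$ with $n$ boxes, put $l_m=\kappa_m+M-m$. The formula $f_\kappa=n!\prod_{m<m'}(l_m-l_{m'})/\prod_ml_m!$ gives

$$K_1(\kappa,\kappa-e_m)=\frac{l_m}n\,c_m,\qquad c_m=\prod_{m'\ne m}\left(1-\frac1{l_m-l_{m'}}\right).\tag{S-3}$$

*Mean distance.* The following estimate adapts an argument of Ref. [16]. Take any state of $n$ spins whose spin states have mean occupations $\bar n_1\ge\dots\ge\bar n_M$, and let $\mu$ be its random diagram. The operator $\hat\Gamma=\sum_{j\ne j'}\mathcal P_{jj'}$, a sum of spin transpositions, has the eigenvalue $\|\mu\|^2-\sum_m(2m-1)\mu_m$.

In the irrep $\mu$ of $U(M)$, the total occupation of $r$ spin states is at most $\mu_1+\dots+\mu_r$. The partial sums of $\mathbb E\mu$ are therefore at least those of $\bar n$, with equal totals. Summation by parts gives

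$$\bar n\cdot\mathbb E\mu\ge\|\bar n\|^2,\qquad\sum_m(2m-1)\mathbb E\mu_m\le\sum_m(2m-1)\bar n_m\le Mn.$$

Consequently,

$$\mathbb E\|\mu-\bar n\|^2\le\langle\hat\Gamma\rangle+\sum_m(2m-1)\bar n_m-\|\bar n\|^2.\tag{S-4}$$

Apply this to $N-k$ of the spins in the uniform mixture of highest-weight vectors of type $\lambda$. Put $\alpha=1-k/N$ and $\alpha'=\alpha(N-k-1)/(N-1)\le\alpha^2$. Then $\bar n=\alpha\lambda$ and $\langle\hat\Gamma\rangle=\alpha'[\|\lambda\|^2-\sum_m(2m-1)\lambda_m]$. Thus $X(\mu)=\|\mu-\alpha\lambda\|$ obeys

$$\mathbb EX^2\le(\alpha-\alpha')MN\le Mk.\tag{S-5}$$

*Concentration.* Let $\kappa^+=\kappa+e_j$ be a diagram. For $m\ne j$, all factors in Eq. (S-3) are non-negative, and raising $l_j$ and $n$ by one cannot increase any of them. Hence

$$K_1(\kappa^+,\kappa^+-e_m)\le K_1(\kappa,\kappa-e_m).$$

The removals from the two diagrams can therefore be coupled so that $\kappa^+$ loses either a box from the same row as $\kappa$, or its extra box. In both cases the new diagrams again differ by one box.

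Let $X_r(\kappa)$ be the mean of $X$ after $r$ removals from $\kappa$. Since one box changes $X$ by at most one, the coupling gives $|X_r(\kappa^+)-X_r(\kappa)|\le1$.

Let $\kappa^{(t)}$ be the diagram after $t$ removals from $\lambda$. The sequence $X_{k-t}(\kappa^{(t)})$ is a martingale. Given $\kappa^{(t)}$, its next value lies within one of $X_{k-t-1}(\kappa^{(t)})$. The Hoeffding–Azuma inequality [17] for $k$ increments, each confined to an interval of length two, and Eq. (S-5) yield

$$\Pr[X\ge\sqrt{Mk}+z]\le e^{-z^2/(2k)}\qquad(z\ge0).$$

Set $z=\alpha\|\lambda-\lambda'\|/2-\sqrt{Mk}$. Every $\mu$ is at a distance of at least $\sqrt{Mk}+z$ from $\alpha\lambda$ or from $\alpha\lambda'$. By the Cauchy–Schwarz inequality, each of these two sets contributes at most $e^{-z^2/(4k)}$ to $F_k$. This is Eq. (3).

## III. The speed limit

In this section, all implied constants depend only on $M$, $k$, and $\varepsilon$. It suffices to consider large $N$, since smaller values are covered by the constant $C$.

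*A smooth distance.* Represent a shape $y$ by the unit vector $u$ with $u_m=\sqrt{y_m}$. Let $\Theta(u)$ be the geodesic distance on the sphere from $u$ to the set of all signed permutations of $(\sqrt{x_m})$. This function is 1-Lipschitz and invariant under signed permutations. For ordered $y$ it equals $\theta(x,y)$, by the rearrangement inequality.

Convolve $\Theta$ with the normalized kernel proportional to $(1+u\cdot u')^{n_0}$. For a large enough $n_0=n_0(M,\varepsilon)$, the result $G$ differs from $\Theta$ by at most $\varepsilon/5$. It is still 1-Lipschitz, because any two points can be connected by a rotation that moves no point farther than their distance.

The function $G$ is a polynomial in $u$, invariant under signed permutations. It is therefore a symmetric polynomial in $y$, whose degree and coefficients are bounded uniformly in $x$. With $G_m=\partial G/\partial y_m$ and $\bar G=\sum_my_mG_m$, its squared gradient on the sphere is $4\sum_my_m(G_m-\bar G)^2$. Thus

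$$\sum_my_m(G_m-\bar G)^2\le\tfrac14.\tag{S-6}$$

*Fluctuations under removal of boxes.* Let $\kappa$ have $n\ge N-k$ boxes, and put $y=\kappa/n$. The numbers $c_m$ of Eq. (S-3) satisfy the partial-fraction identity

$$\prod_m\left(1-\frac1{z-l_m}\right)=1-\sum_m\frac{c_m}{z-l_m}.$$

Comparing the coefficients of $z^{-r-1}$ gives $\sum_mc_ml_m^r=\sum_ml_m^r+O(N^{r-1})$ for each fixed $r\ge1$. Hence, for any polynomial $\phi$ of bounded degree and coefficients,

$$\sum_mK_1(\kappa,\kappa-e_m)\,\phi(y_m)=\sum_my_m\phi(y_m)+O(1/N).\tag{S-7}$$

This holds also when some rows are equal or empty.

Removing a box from row $m$ changes $y$ by $(y-e_m)/(n-1)$, and so changes $NG$ by $\bar G-G_m+O(1/N)$. Since $G$ is a polynomial in the power sums of $y$, we have $G_m=\phi(y_m)$ with one polynomial $\phi$ for all $m$. By Eqs. (S-6) and (S-7), the change of $NG$ is bounded, has conditional mean $O(1/N)$, and has conditional mean square at most $1/4+O(1/N)$.

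Add $k$ such changes. The cross terms are $O(1/N)$. The quantity $Y=N[G(\mu/(N-k))-G(\lambda/N)]$ thus satisfies, for every $\lambda$,

$$|Y|\le A,\qquad\sum_\mu K_k(\lambda,\mu)Y^2\le\frac k4+O(1/N),\tag{S-8}$$

with a constant $A$.

*Evolution of an exponential weight.* For $\beta>0$, introduce the commuting positive operators

$$\hat g=\sum_\lambda e^{\beta NG(\lambda/N)}\hat\Pi_\lambda,\qquad\hat h=\sum_\mu e^{\beta NG(\mu/(N-k))}\hat\Pi'_\mu.$$

The operator $\hat g$ commutes with $\hat H_0$ and with all permutations, while $\hat h$ commutes with $\hat w$. Therefore

$$\frac{d\langle\hat g\rangle}{dt}=iN\langle[\hat w,\hat g-\hat h]\rangle\le2N\Omega\,\langle\hat h\rangle^{1/2}\left\langle(\hat g-\hat h)^2\hat h^{-1}\right\rangle^{1/2}.$$

The eigenvalues of these operators obey

$$h=ge^{\beta Y}\le ge^{\beta A},\qquad\frac{(g-h)^2}h=4g\sinh^2\frac{\beta Y}2\le g\beta^2Y^2e^{\beta A}.$$

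Averaging with the joint probabilities (S-1) and using Eq. (S-8), we obtain

$$\frac{d}{dt}\ln\langle\hat g\rangle\le\beta N\sqrt k\,\Omega\,e^{\beta A}[1+O(1/N)].$$

Initially, $\langle\hat g\rangle\le e^{\beta N(\delta+\varepsilon/5)}$. On the event in Eq. (5), $G\ge\delta+\sqrt k\,\Omega t+4\varepsilon/5$. By Markov's inequality, the probability of that event is at most

$$\exp\left\{\beta N\left[-\frac{3\varepsilon}5+\sqrt k\,\Omega t\left(e^{\beta A}[1+O(1/N)]-1\right)\right]\right\}.$$

We may assume $\sqrt k\,\Omega t\le\pi/2$, as the event is otherwise empty. Fix $\beta$ so small that the second term in the square bracket is below $2\varepsilon/5$ for large $N$. This proves Eq. (5) with $c=\beta\varepsilon/5$.

Now suppose that $\lambda/N$ tends in probability to $x$ at time zero and to $y$ at time $T$. Discarding the components with $\theta(x,\lambda/N)>\delta$ changes the initial state by $o(1)$ in norm. Since $\delta$ and $\varepsilon$ are arbitrary, Eq. (5) gives $\sqrt k\,\Omega T\ge\theta(x,y)$.

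## IV. The optimal protocol

Place one particle in each of $N$ orthonormal orbitals $j$, and take $\hat H_0=0$. Let the unit vector $u(t)$ move along the great circle from $(\sqrt{x_m})$ to $(\sqrt{y_m})$ with speed $v=\sqrt k\,\Omega$. Its components remain non-negative and ordered. Define the spin states

$$\psi_j=\sum_mu_m(t)e^{2\pi ijm/M}|m\rangle,\qquad\eta_j=\dot\psi_j/v.$$

They are orthonormal for each $j$. Let $\Psi(t)$ be the (anti)symmetrized product with the spin state $\psi_j$ in orbital $j$. Let $\Psi^{(j)}$ be the same state with $\psi_j$ replaced by $\eta_j$.

For a set $J$ of $k$ orbitals, let $|0_J\rangle$ be the $k$-particle state with the spin states $\psi_j$. Let $|1_J\rangle$ be $k^{-1/2}$ times the sum of the $k$ states in which one $\psi_j$ is replaced by $\eta_j$. All these states are orthonormal, so

$$\hat w=i\Omega\sum_J\left(|1_J\rangle\langle0_J|-|0_J\rangle\langle1_J|\right)$$

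has the norm $\Omega$. Each orbital belongs to $\binom{N-1}{k-1}$ sets $J$. Equation (4) then gives

$$\hat W\Psi=iN\binom Nk^{-1}\binom{N-1}{k-1}\frac\Omega{\sqrt k}\sum_j\Psi^{(j)}=iv\sum_j\Psi^{(j)}=i\dot\Psi.$$

Thus $\Psi(t)$ solves the Schrödinger equation exactly. For $k=1$, $\hat w$ generates a rotation in a fixed plane on each site and is independent of time.

The mean occupations in $\Psi(t)$ are $\bar n_m=Nu_m^2$, and

$$\langle\hat\Gamma\rangle\le\sum_{j,j'}|\langle\psi_j|\psi_{j'}\rangle|^2=\sum_{m,m'}u_m^2u_{m'}^2\Big|\sum_je^{2\pi ij(m-m')/M}\Big|^2\le\|\bar n\|^2+M^2.$$

Equation (S-4) gives $\mathbb E\|\lambda-\bar n\|^2\le MN+M^2$. So $\lambda/N$ is concentrated at $x$ initially and at $y$ at the time $\theta(x,y)/v$. This completes the proof of Eq. (6).

## V. Correlation rules

We have $\bar\rho_k(\{\mathbf R\})=\|\Psi_{\mathbf R}\|^2$, where $\Psi_{\mathbf R}$ is the restriction of $\Psi$ to $\mathbf r_i=\mathbf r_1-\mathbf R_{i-1}$ for $2\le i\le k$. Under the stated smoothness condition, Sobolev embedding makes $\mathbf R\mapsto\Psi_{\mathbf R}$ a $C^{d_k}$ map into $L^2$, depending continuously on $\Psi$. It therefore suffices to show that, for smooth spatial functions $\Phi$ of type $\tilde\lambda$, all derivatives of order below $d_k$ vanish at $\mathbf r_1=\dots=\mathbf r_k$.

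Consider $\partial_1^{\alpha_1}\cdots\partial_k^{\alpha_k}\Phi$ at such a point, where the $\alpha_j$ are multi-indices. Let $n_1\ge n_2\ge\dots$ be the multiplicities of the distinct multi-indices. This functional of $\Phi$ is invariant under the subgroup $\mathcal S_{n_1}\times\mathcal S_{n_2}\times\cdots$. It vanishes unless the irrep $\tilde\lambda$ contains an invariant vector of that subgroup.

By Young's rule [10], such a vector exists exactly when $\tilde\lambda$ dominates $(n_1,n_2,\dots,1^{N-k})$. A nonzero derivative thus requires

$$n_1+\dots+n_r\le\min(k,\tilde\lambda_1+\dots+\tilde\lambda_r)=\nu_1+\dots+\nu_r$$

for all $r$. Rearrangement and summation by parts then give

$$\sum_j|\alpha_j|\ge\sum_mn_m\gamma_m\ge\sum_m\nu_m\gamma_m=d_k.$$

This proves Eq. (7). The same argument applies in the momentum representation.

To see that the power is exact, use two kinds of one-body functionals. For each row $m$ of $\nu$, take the derivative at the origin corresponding to the $m$th monomial. Take also the values at $N-k$ distinct nonzero points. These functionals are linearly independent, so there are smooth compactly supported orbitals dual to them.

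Let $\Lambda$ be the product of the functionals, with the $m$th derivative repeated $\nu_m$ times, and let $\Phi_0$ be the corresponding product of orbitals. Then $\Lambda(\mathcal P\Phi_0)$ is one for $\mathcal P$ in $\mathcal S_\nu=\mathcal S_{\nu_1}\times\mathcal S_{\nu_2}\times\cdots$, and zero otherwise. On the $\tilde\lambda$-component of $\Phi_0$, $\Lambda$ takes the value

$$\frac{f_\lambda}{N!}\sum_{\mathcal P\in\mathcal S_\nu}\chi_{\tilde\lambda}(\mathcal P).$$

This is positive by Young's rule, since $\tilde\lambda$ dominates $(\nu,1^{N-k})$. So some irrep of spatial functions of type $\tilde\lambda$ has a nonzero Taylor term of degree $d_k$. Combining it with spin functions gives a state of the multiplet.

The lower Taylor terms vanish along the whole diagonal, so this term depends only on the relative coordinates. Hence $\xi^{-2d_k}\bar\rho_k(\{\xi\mathbf R\})$ tends to a nonzero polynomial in $\{\mathbf R\}$.

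## VI. Correlations and characters

Three results of Okounkov and Olshanski [18] on the shifted Schur functions $s^*_\mu$ are used.

- If $\mu$ has $k$ boxes, then $f_{\lambda/\mu}/f_\lambda=s^*_\mu(\lambda)/[N(N-1)\cdots(N-k+1)]$.
- Each such $s^*_\mu$ is a polynomial in $s^*_{[1]},\dots,s^*_{[k]}$.
- The one-row functions satisfy $\sum_ks^*_{[k]}(\lambda)/[u(u-1)\cdots(u-k+1)]=\prod_m(u+m)/(u+m-\lambda_m)$.

For the diagonal boxes $i$ of $\tilde\lambda$, introduce the Frobenius coordinates $a_i=\tilde\lambda_i-i+\frac12$ and $b_i=\tilde\lambda^T_i-i+\frac12$. Each set consists of distinct positive half-integers, and $\sum_i(a_i+b_i)=N$. Rewriting the product in these coordinates [10], we get from Eq. (8)

$$\sum_{k=0}^N\binom Nk\frac{\tilde\rho_k^{[\lambda]}}{u(u-1)\cdots(u-k+1)}=\prod_i\frac{u+\frac12+b_i}{u+\frac12-a_i}.$$

Expand the logarithm in powers of $1/(u+\frac12)$. At given $N$, the factors $\tilde\rho_2,\dots,\tilde\rho_k$ then determine, and are determined by, the moments

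$$I_j=\sum_i\left[a_i^j-(-b_i)^j\right],\qquad2\le j\le k.\tag{S-9}$$

Here $I_0=0$ and $I_1=N$. The normalized characters of cycles of length up to $k$ carry the same information [7]. Transposing the diagram only multiplies $I_j$ by $(-1)^{j-1}$, so bosons and fermions can be treated together.

By Eq. (S-2), the $k$-body density matrix of $\tau_\lambda$ is $\sum_\mu K_{N-k}(\lambda,\mu)\tau_\mu$. By the first two results above, it depends on $\lambda$ only through $\tilde\rho_2,\dots,\tilde\rho_k$.

Finally, consider a lattice with one atom per site and orthonormal orbitals $\varphi(\mathbf p)e^{-i\mathbf p\cdot\mathbf T_j}$ in momentum space. The operator $\prod_{i=2}^k\delta(\mathbf p_1-\mathbf p_i)$ connects two assignments of particles to sites only if they differ by a permutation of the first $k$ particles. The phases then cancel, and the matrix element is $\int|\varphi|^{2k}d^Dp$.

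The operator thus acts as this integral times the sum of the spatial permutations in $\mathcal S_k$. The spatial density matrix of any state of the multiplet commutes with $\mathcal S_N$. The expectation value in each such state is therefore $\tilde\rho_k^{[\lambda]}\int|\varphi|^{2k}d^Dp$.

## VII. The order of identifying correlations

Associate with a diagram the signed measure with weight $+1$ at each $a_i$ and $-1$ at each $-b_i$. Let $\sigma$ be the difference of these measures for two distinct diagrams with $N$ boxes. It is nonzero, takes the values $0,\pm1$ on half-integers, and satisfies

$$\sum_x|x|\,|\sigma(x)|\le2N.\tag{S-10}$$

By Eq. (S-9), the diagrams are distinguished at order $k$ if $\sum_x\sigma(x)P(x)\ne0$ for some polynomial $P$ of degree at most $k$.

Let $L\le N$ be the largest $|x|$ in the support of $\sigma$. After a reflection, we may assume that $x=L$ is in the support. Then $y=L-x$ is an integer between $0$ and $2L$. It suffices to construct $P$ that equals one at $y=0$ and whose absolute values on the rest of the support sum to less than one.

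*A peaked polynomial.* Following the approach of Ref. [12], for an integer $n\ge1$ define

$$B(y)=\left[\frac{\sin(2n+1)\phi}{(2n+1)\sin\phi}\right]^4,\qquad y=2n^2\sin^2\phi.$$

This is a polynomial of degree $4n$ with $B(0)=1$. For $0<y\le2n^2$, we have $0\le B(y)<1/(4y^2)$. Outside this interval, use the bound $|T_{2n+1}(z)|\le2^{2n}z^{2n+1}$ on the Chebyshev polynomial at $z\ge1$. Together these give

$$\sum_{y=1}^{2n^2}B(y)<\frac{\pi^2}{24}<\frac12,\qquad B(y)\le\left(\frac{2y}{n^2}\right)^{4n}\quad(y\ge2n^2).\tag{S-11}$$

Taking $P=B$ with $n=\lceil\sqrt L\,\rceil$ shows that the order

$$4\lceil\sqrt L\,\rceil\tag{S-12}$$

distinguishes the two diagrams.

*Proof of Eq. (9).* Write $L=tN^{2/3}$. If $t\le16$, the order (S-12) is at most $16N^{1/3}+4\le20N^{1/3}$.

Suppose now that $t>16$, and choose $n=\lceil4N/L\rceil$. Since $N/L\ge1$,

$$\frac{4N^{1/3}}t\le n\le\frac{5N^{1/3}}t,\qquad1<\frac{t^3}{25}\le\frac L{n^2}\le\frac{t^3}{16}.\tag{S-13}$$

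By Eq. (S-10), fewer than $n$ points of the support have $|x|>L/2$. Let $y_j$ denote those among them with $y>2n^2$. Put

$$P=B(y)\,Q(y)\left(\frac xL\right)^r,\qquad Q(y)=\prod_j\left(1-\frac y{y_j}\right),$$

$$r=\left\lceil5n\log_2\frac{4L}{n^2}+\log_2(4L)\right\rceil.$$

Then $P=1$ at $y=0$. The other points of the support fall into three groups.

1. For $1\le y\le2n^2$, both $|Q|$ and $|x/L|$ are at most one. By Eq. (S-11), these points contribute less than $1/2$.
2. For $y>2n^2$ and $|x|>L/2$, we have $Q=0$.
3. For $y>2n^2$ and $|x|\le L/2$, we have $B\le(4L/n^2)^{4n}$, $|Q|\le(L/n^2)^n$, and $|x/L|^r\le2^{-r}$. There are at most $2L$ such points. By the choice of $r$, they contribute at most $1/2$.

Thus $P$ distinguishes the diagrams. By Eq. (S-13), its degree is at most

$$5n+r\le5n\log_2\frac{8L}{n^2}+\log_2(8L)\le\frac{25N^{1/3}}t\log_2\frac{t^3}2+\log_2(8N).$$

The first term decreases with $t$ for $t\ge16$ and is below $17.2N^{1/3}$. The second is below $3.2N^{1/3}$. This proves Eq. (9).

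*Proof of Eq. (10).* All Frobenius coordinates of $\lambda$ are below $\ell$, and $N\le\ell^2$. Let $\lambda'$ be any other diagram with $N$ boxes. If $L\le2\ell$, Eq. (S-12) applies.

Otherwise, $\lambda'$ has a coordinate exceeding $2\ell$. For odd $j$ all terms in Eq. (S-9) are positive, so

$$I_j(\lambda')>(2\ell)^j,\qquad I_j(\lambda)\le N\ell^{j-1}\le\ell^{j+1}.$$

These moments differ once $2^j\ge\ell$. This occurs for an odd $j\le\log_2\ell+2\le4\lceil\sqrt{2\ell}\,\rceil$.

*Proof of Eq. (11).* By the Erdős–Lehner theorem [19], the longest row of almost all diagrams has the length $[\sqrt6/(2\pi)+o(1)]\sqrt N\ln N$. The same holds for the longest column. Equation (10) with $\ell=\sqrt N\ln N$ gives the upper bound for large $N$.

For the lower bound, note that $2^jI_j$ is an integer and $|I_j|\le N^j$. For $j\ge2$, $I_j$ therefore takes at most $(3N)^j$ values. Diagrams with $k(\lambda)\le k$ have pairwise different lists $(I_2,\dots,I_k)$, so their number is at most $(3N)^{k(k+1)/2}$.

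For $k=\lfloor2N^{1/4}/\sqrt{\ln N}\rfloor$, this number is $\exp\{[2+o(1)]\sqrt N\}$. The total number of diagrams is $\exp\{[\pi\sqrt{2/3}+o(1)]\sqrt N\}$ [20]. Since $\pi\sqrt{2/3}>2$, the fraction with $k(\lambda)\le k$ tends to zero.

## VIII. Particular cases

For spin 1/2, the diagram is fixed by the total spin $S$. For a one-body transition between $S$ and $S-1$, Eqs. (2) and (S-3) give

$$F_1=\frac{2S}N\sqrt{\frac{(N/2+1)^2-S^2}{4S^2-1}}.$$

At $S=N/2$ this is $(N-1)^{-1/2}$. For even $N$, an isolated gas attains this value. Put one atom on each site, in the symmetric spin state with $S_z=0$, where $\langle\sigma^z_j\sigma^z_{j'}\rangle=-1/(N-1)$ for $j\ne j'$. The field $\hat W=\sum_j(-1)^j\sigma_j^z$ maps this state into the multiplet $[N-1,1]$, with $\|\hat W\Psi\|=N/\sqrt{N-1}=NF_1$.

For spin-1/2 fermions in one dimension, Ref. [2] shows that the four-body local correlation vanishes in all multiplets. Equation (7) distinguishes three cases:

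| Total spin | $\nu$ | Power of $\xi$ in $\bar\rho_4$ |
|---|---|---|
| $S\le N/2-2$ | $[2,2]$ | 4 |
| $S=N/2-1$ | $[2,1,1]$ | 6 |
| $S=N/2$ | $[1,1,1,1]$ | 12 |

For six spin-1 bosons, the multiplets $[4,1,1]$ and $[3,3]$ both have $\tilde\rho_2=6/5$. No two-body observable distinguishes their uniform mixtures. The three-body factors, $\tilde\rho_3=9/5$ and $6/5$ respectively, do.
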